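\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Logmodular subalgebras of $B(H)$]{Weak* closed logmodular
subalgebras of $B(H)$ are nest algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the weak* closed logmodular algebras of operators on a
separable Hilbert space: they are exactly the nest algebras.  This was
known for reflexive algebras (Bhat and Kumar), and for weak operator
closed algebras with exact factorization (Jia and Ji).  It is enough to
assume that every positive invertible operator lies within a fixed
multiplicative constant of some $a^* a$, with $a$ invertible in the
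algebra.  The proof rests on a column orthogonality relation for
invariant subspaces of noncommutative $L^2$, resembling the one in
Blecher and Labuschagne's Beurling theorem.  We also prove an F. and M.
Riesz theorem for weak* closed logmodular subalgebras of any von Neumann
algebra with separable predual, with no conditional expectation assumed.
\end{abstract}

\maketitle

\section{Introduction}

Our point of departure is the Cholesky factorization, which writes a
positive definite matrix as $a^* a$ with $a$ invertible and upper
triangular.  Szeg\H{o}'s theorem does the same for functions on the
circle, with $H^\infty$ in place of the triangular matrices.  Hoffman
\cite{Ho} found that an approximate version of this property,
logmodularity, is enough to support much of classical function theory,
and the notion was carried over to operator algebras in \cite{BL1}.  Here
we determine which weak* closed algebras of Hilbert space operators are
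logmodular in $B(H)$.

In what follows $H$ is a separable complex Hilbert space, and a subalgebra
$A$ of a von Neumann algebra $M$ always contains the identity of $M$.  We
write $A^{-1}$ for the set of $a \in A$ with an inverse in $A$, and $A^*$
for the set of adjoints.  One says that $A$ is {\em logmodular} in $M$ if
$\{ a^* a : a \in A^{-1} \}$ is norm dense in the positive invertible
elements of $M$, and that $A$ has {\em factorization} if the two sets are
equal.  We call $A$ {\em coarsely logmodular} if there is a constant
$C \geq 1$ such that every positive invertible $y \in M$ satisfies
\begin{equation} \label{coarse}
C^{-1} y \, \leq \, a^* a \, \leq \, C y \qquad \text{for some } a \in A^{-1} .
\end{equation}
Logmodularity says precisely that every $C > 1$ will do.  For
$A \subset B(H)$, $\Lat A$ is the set of projections $p$ with
$p^\perp A p = (0)$, and for a set ${\mathcal N}$ of projections,
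$\Alg {\mathcal N}$ is the set of $x$ with $p^\perp x p = 0$ for all
$p \in {\mathcal N}$.  The latter is a {\em nest algebra} if
${\mathcal N}$ is totally ordered.  Nest algebras are logmodular, by the
similarity theory of Larson \cite{La} and Davidson \cite{Da1}.  They have
factorization only when the complete nest is countable
\cite[Theorem 4.7]{La}.

The problem of whether there are other examples originates with Paulsen
and Raghupathi \cite{PR}.  They showed that there are none among the
subalgebras of $M_n$ containing the diagonal, and asked about completely
distributive CSL algebras.  Juschenko \cite{Ju} settled the case of $M_n$.
Bhat and Kumar \cite{BK} proved that $\Lat A$ is a nest whenever $A$ is
logmodular in $B(H)$.  This disposed of the reflexive algebras, and reduced
the problem to whether reflexivity is automatic.  They asked this for
weakly closed algebras with factorization \cite[Question 6.3]{BK}, and
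recently Jia and Ji \cite{JJ} gave a positive answer, for weak operator
closed algebras with left or right `partial factorization'.  The argument
of \cite{JJ} detects the change in point spectrum caused by an arbitrarily
small compact perturbation.  It therefore needs an exact factorization, and
the nests which arise there are all atomic.  As far as we know, the
logmodular case has remained open, even when $\Lat A = \{ 0, 1 \}$.  Our
main result settles it.

\begin{theorem} \label{main}  For a weak* closed subalgebra $A$ of $B(H)$,
the following are equivalent:
\begin{itemize}
\item [(i)]  $A$ is logmodular in $B(H)$,
\item [(ii)]  $A$ is coarsely logmodular in $B(H)$,
\item [(iii)]  $A$ is a nest algebra.
\end{itemize}
\end{theorem}

Condition \eqref{coarse} passes to larger algebras, so the theorem applies
to the weak* closure of any coarsely logmodular algebra.  Together with
Larson's theorem \cite[Theorem 4.7]{La}, which says that a nest algebra has
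factorization if and only if its complete nest is countable, this gives:

\begin{corollary} \label{trans}  Let $A$ be a subalgebra of $B(H)$.
\begin{itemize}
\item [(1)]  If $A$ is coarsely logmodular then it is weak* dense in
$\Alg \Lat A$.  In particular, a transitive logmodular algebra is weak*
dense in $B(H)$.
\item [(2)]  If $A$ is weak* closed, then $A$ has factorization if and only
if it is the nest algebra of a countable complete nest.
\end{itemize}
\end{corollary}

Our approach has a parallel in the Beurling theorem of Blecher and Labuschagne
\cite{BL3}, which builds on work of Nakazi and Watatani \cite{NW}.  There a
subalgebra of $M$ is recognized from its right invariant subspaces in
$L^2(M)$.  The decisive step is that certain pieces of such subspaces, at
first only known to be orthogonal, are {\em column orthogonal}: that is,
$g^* f = 0$ for $f$ in one piece and $g$ in the other (see the proof of
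\cite[Theorem 2.1]{BL3}).  For Arveson's subdiagonal algebras \cite{Ar}
this follows from the multiplicative expectation and the weak* density of
$A + A^*$.  We are given neither, but in Section 2 we obtain a column
orthogonality relation from \eqref{coarse} alone.  It shows that $A$
contains the strictly triangular part of $\Alg \Lat A$, which is everything
if the nest has no atoms.  To handle the atoms we need compact operators in
$A$, and these come from the F. and M. Riesz theorem of Section 3.  In
Section 4 we finish the proof, extend the classification to atomic von
Neumann algebras, and record the resulting Beurling theorem.

The geometric part of the method is already visible in the reflexive case,
and we close the introduction by treating that case.  Two lemmas are needed.

\begin{lemma} \label{two}  Suppose that $A \subset M$ satisfies
\eqref{coarse}, and that $x, y \in M$ are invertible.  Then there is an
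$a \in A^{-1}$ with $\Vert x a y \Vert \leq C$ and
$\Vert (x a y)^{-1} \Vert \leq C$.
\end{lemma}

\begin{proof}  Apply \eqref{coarse} to $x^* x$ and to $(y^{-1})^* y^{-1}$.
We obtain $a_1, a_2 \in A^{-1}$ such that $x a_1^{-1}$, $a_2 y$, and their
inverses, have norm at most $C^{1/2}$.  Take $a = a_1^{-1} a_2$.
\end{proof}

For closed subspaces $E, F$ of $H$, with projections $P_E, P_F$, put
$$\theta(E,F) = \Vert (1 - P_F) P_E \Vert
= \sup \{ \dist(\zeta, F) : \zeta \in E, \ \Vert \zeta \Vert \leq 1 \} .$$
This vanishes exactly when $E \subset F$.  Also
$\theta(E,F) = \theta(F^\perp, E^\perp)$, and for invertible $k$ we have
$\theta(kE, kF) \leq \Vert k \Vert \Vert k^{-1} \Vert \, \theta(E,F)$.

Halmos' two subspace theorem \cite{Ha} states that $H$ is the orthogonal
sum of $E \cap F$, $E^\perp \cap F^\perp$, $E \cap F^\perp$,
$E^\perp \cap F$, and a fifth space $H_0$, all reducing $P_E$ and $P_F$,
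and that up to unitary equivalence
\begin{equation} \label{halmos}
H_0 = L \oplus L, \quad E \cap H_0 = L \oplus (0), \quad
F \cap H_0 = \{ (c \zeta, s \zeta) : \zeta \in L \} ,
\end{equation}
for commuting positive operators $c, s$ on a Hilbert space $L$ with
$c^2 + s^2 = 1$.  The use of this theorem, and of a comparison between
$E \cap F^\perp$ and $E^\perp \cap F$, follows \cite{BK}.

\begin{lemma} \label{nested}  Given closed subspaces $E, F$ of $H$ and
$\epsilon > 0$, there is an invertible $x \in B(H)$ such that
$\theta(xE, xF) \leq \epsilon$ or $\theta(xF, xE) \leq \epsilon$.
\end{lemma}

\begin{proof}  Let $E_1 = E \cap F^\perp$ and $F_1 = E^\perp \cap F$.
Interchanging $E$ and $F$ if necessary, we may assume that there is an
isometry $w : E_1 \to F_1$.  On $E_1 \oplus F_1$ put
$x(\zeta_1, \zeta_2) = (\epsilon \zeta_1, w \zeta_1 + \zeta_2)$.  Then
$x F_1 = F_1$ and $\theta(x E_1, F_1) \leq \epsilon$.  On
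$H_0 = L \oplus L$ put
$x(\zeta_1, \zeta_2) = (\zeta_1 + \zeta_2, \epsilon \zeta_2)$.  This fixes
$L \oplus (0)$.  Since $c + s \geq 1$, it maps $F \cap H_0$ onto the graph
of $\epsilon s (c+s)^{-1}$, an operator of norm at most $\epsilon$.  Thus
$\theta(x(E \cap H_0), x(F \cap H_0)) \leq \epsilon$.  Let $x$ be the
identity on $E \cap F$ and on $E^\perp \cap F^\perp$.  Taking the
orthogonal sum, $\theta(xE, xF) \leq \epsilon$.
\end{proof}

For logmodular algebras the next result is due to Bhat and Kumar \cite{BK}.

\begin{proposition} \label{lat}  If $A$ is coarsely logmodular in $B(H)$,
then $\Lat A$ is totally ordered.
\end{proposition}

\begin{proof}  Let $E, F$ be closed invariant subspaces, and let $x$ be
invertible.  By Lemma \ref{two} there is an $a \in A^{-1}$ such that
$k = x a$ and $k^{-1}$ have norm at most $C$.  Since $aE = E$ and $aF = F$,
we have $kE = xE$ and $kF = xF$.  Hence
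$\theta(E,F) \leq C^2 \theta(xE, xF)$ and
$\theta(F,E) \leq C^2 \theta(xF, xE)$.  By Lemma \ref{nested}, one of
$\theta(E,F)$ and $\theta(F,E)$ is zero.
\end{proof}

\section{Column orthogonality in $L^2(M)$}

In this section $M = B(H)$, with its usual trace $\tau$.  Thus $L^1(M)$ is
the trace class, and $L^2(M)$ is the Hilbert-Schmidt class, with inner
product $\tau(g^* f)$.  We write $[{\mathcal S}]_2$ for the closed span of
${\mathcal S}$ in $L^2(M)$.  A {\em right invariant subspace} is a closed
subspace $K$ of $L^2(M)$ with $K A \subset K$.  Its orthocomplement then
satisfies $K^\perp A^* \subset K^\perp$.  The symbol $v \otimes \xi$
denotes the operator $\zeta \mapsto \langle \zeta, \xi \rangle v$, so that
$(v \otimes \xi) x = v \otimes x^* \xi$ for $x \in M$.

\begin{theorem} \label{col}  Let $A$ be coarsely logmodular in $M$, let $K$
be a right invariant subspace of $L^2(M)$, and let $p \in \Lat A$.  Then
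$K p$ and $K^\perp p^\perp$ are column orthogonal.  That is,
$$(g p^\perp)^* (f p) = 0 , \qquad f \in K, \ g \in K^\perp .$$
\end{theorem}

\begin{proof}  Put $N = p^\perp H$, which is invariant under $A^*$.
Suppose that the assertion fails for $f$ and $g$.  We will find a subspace
$E$ of $H$ such that the pair $E, N$ contradicts Lemma \ref{nested}.

There are unit vectors $\xi \in N^\perp$ and $\eta \in N$ with
$\langle f \xi, g \eta \rangle \neq 0$.  Scaling $g$, we may assume that
$v_1 = f \xi$ and $v_2 = g \eta$ satisfy $\langle v_1, v_2 \rangle = 1$.
The positive operator
$$v_2 \otimes v_2 + \bigl( 1 - \Vert v_1 \Vert^{-2} \, v_1 \otimes v_1 \bigr)$$
is an injective finite rank perturbation of $1$, so is invertible, and it
maps $v_1$ to $v_2$.  If $m$ is its square root then $m v_1 = m^{-1} v_2$,
and this is a unit vector.  The subspace $mK$ is right invariant, contains
$mf$, and is orthogonal to $m^{-1} g$.  Replacing $K, f, g$ by
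$mK, mf, m^{-1} g$, we may therefore assume that
$$f \xi = g \eta = v , \qquad \Vert v \Vert = 1 .$$

There is an operator $h$ on $H$ with $0 \leq h \leq 1$ and
$\langle h \zeta, \zeta \rangle = \Vert P_K (v \otimes \zeta) \Vert_2^2$
for $\zeta \in H$.  Let $E$ be its spectral subspace for $[\frac{1}{2}, 1]$.
Since $1 - P_E \leq 2(1-h)$ and $P_E \leq 2h$, we have for all
$\zeta \in H$ that
\begin{equation} \label{soft}
\begin{split}
\dist(\zeta, E) & \leq \sqrt{2} \, \dist(v \otimes \zeta, K) , \\
\dist(\zeta, E^\perp) & \leq \sqrt{2} \, \dist(v \otimes \zeta, K^\perp) .
\end{split}
\end{equation}

Fix an invertible $x \in M$.  For $t > 1$ let $d_t$ be the positive
operator with $d_t \xi = t \xi$ and $d_t \eta = t^{-1} \eta$, which is the
identity on $\{ \xi, \eta \}^\perp$.  It commutes with $p$.  As
$t \to \infty$, we have $t^{-1} d_t \to \xi \otimes \xi$ and
$t^{-1} d_t^{-1} \to \eta \otimes \eta$ in norm.  By Lemma \ref{two},
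applied to $d_t^{-1}$ and $x^*$, there is an $a_t \in A^{-1}$ such that
$$k_t = x \, a_t^* \, d_t^{-1} \quad \text{satisfies} \quad
\Vert k_t \Vert \leq C, \quad \Vert k_t^{-1} \Vert \leq C .$$
Put $l_t = (k_t^{-1})^*$.  Since $d_t N = N$ and $a_t^* N = N$, we have
\begin{equation} \label{kn}
k_t N = x N , \qquad l_t N^\perp = (x N)^\perp .
\end{equation}
Now $f a_t \in K$ and $g (a_t^{-1})^* \in K^\perp$.  Moreover, with errors
tending to $0$ in $L^2(M)$ as $t \to \infty$,
\begin{align*}
t^{-1} f a_t & = f \, (t^{-1} d_t) \, (x^{-1} k_t)^*
= v \otimes x^{-1} k_t \xi + o(1) , \\
t^{-1} g (a_t^{-1})^* & = g \, (t^{-1} d_t^{-1}) \, (x^* l_t)^*
= v \otimes x^* l_t \eta + o(1) .
\end{align*}
By \eqref{soft}, $\dist(x^{-1} k_t \xi, E) \to 0$ and
$\dist(x^* l_t \eta, E^\perp) \to 0$.  Since $x$ is fixed and
$(x^*)^{-1} E^\perp = (xE)^\perp$, it follows that
\begin{equation} \label{close}
\dist(k_t \xi, xE) \to 0 , \qquad \dist(l_t \eta, (xE)^\perp) \to 0 .
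\end{equation}

On the other hand $\dist(\xi, N) = 1$, so that by \eqref{kn},
$$C^{-1} \leq \dist(k_t \xi, xN)
\leq \dist(k_t \xi, xE) + C \, \theta(xE, xN) .$$
Likewise $\dist(\eta, N^\perp) = 1$, so that
$$C^{-1} \leq \dist(l_t \eta, (xN)^\perp)
\leq \dist(l_t \eta, (xE)^\perp) + C \, \theta((xE)^\perp, (xN)^\perp) .$$
Letting $t \to \infty$ and using \eqref{close}, we obtain
$\theta(xE, xN) \geq C^{-2}$ and $\theta(xN, xE) \geq C^{-2}$.  Neither $E$
nor $N$ depends on $x$, so this contradicts Lemma \ref{nested}.
\end{proof}

\begin{corollary} \label{corner}  If $A$ is weak* closed and coarsely
logmodular in $M$, then $p M p^\perp \subset A$ for every $p \in \Lat A$.
\end{corollary}

\begin{proof}  Let $h \in L^1(M)$ with $\tau(h A) = 0$, and write
$h = g^* f$ with $f, g \in L^2(M)$.  Then $K = [f A]_2$ is right invariant,
$f \in K$, and $g \in K^\perp$.  By Theorem \ref{col}, $p^\perp h p = 0$.
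Thus $h$ annihilates $p M p^\perp$, and the bipolar theorem applies.
\end{proof}

We now fix some notation, which will also be in force in Section 4.  Let $A$
be as in Corollary \ref{corner}.  By Proposition \ref{lat},
${\mathcal N} = \Lat A$ is a complete nest.  Put
${\mathcal T} = \Alg {\mathcal N}$.  For $0 \neq p \in {\mathcal N}$ let
$p_-$ be the supremum of the strictly smaller elements of ${\mathcal N}$.
The nonzero projections $p - p_-$ are the {\em atoms}.  We list them as
$(q_j)$, and set
$$H_j = q_j H , \qquad {\mathcal D} = \oplus_j \, q_j M q_j , \qquad
\Phi(x) = \sum_j \, q_j x q_j .$$
Then ${\mathcal D} \subset {\mathcal T}$, and $\Phi$ is a weak* continuous
contractive projection of $M$ onto ${\mathcal D}$ which is multiplicative
on ${\mathcal T}$.  In contrast to the subdiagonal case, $\Phi(1)$ need not
be $1$; we regard ${\mathcal D}$ as a von Neumann algebra on
$\oplus_j \, H_j$.  Finally, let $A_0$ be the weak* closed span of the
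spaces $p M p^\perp$, for $p \in {\mathcal N}$.

\begin{proposition} \label{red}  With the notation above, put
${\mathcal B} = \Phi(A)$.
\begin{itemize}
\item [(1)]  $A_0 = {\mathcal T} \cap {\rm Ker}(\Phi) \subset A$, and
${\mathcal B} = A \cap {\mathcal D}$.  Thus ${\mathcal B}$ is weak* closed,
and $A = {\mathcal T}$ if and only if ${\mathcal B} = {\mathcal D}$.
\item [(2)]  ${\mathcal B}$ is coarsely logmodular in ${\mathcal D}$.
\item [(3)]  The only closed ${\mathcal B}$-invariant subspaces of $H_j$
are $(0)$ and $H_j$.
\end{itemize}
\end{proposition}

\begin{proof}  (1) \ Each atom lies under $p$ or under $p^\perp$ if
$p \in {\mathcal N}$, so that $\Phi(A_0) = (0)$.  By the Erdos density
theorem (see \cite[Chapter 3]{Da2}), the operators $x = p y (p_-)^\perp$,
for $0 \neq p \in {\mathcal N}$ and $y \in M$, span a weak* dense subspace
of ${\mathcal T}$.  For such $x$, with $q = p - p_-$, we have
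$\Phi(x) = q y q$ and
$$x - \Phi(x) = p_- \, y \, (p_-)^\perp + q \, y \, p^\perp \in A_0 .$$
By weak* continuity, $x - \Phi(x) \in A_0$ for all $x \in {\mathcal T}$.
Since $A_0 \subset A$ by Corollary \ref{corner}, the assertions follow.

(2) \ Let $y$ be positive and invertible in ${\mathcal D}$, and let
$x = y^{1/2} + 1 - \Phi(1) \in {\mathcal T}^{-1}$.  By \eqref{coarse} there
is an $a \in A^{-1}$ such that $k = a x^{-1}$ and $k^{-1}$ have norm at most
$C^{1/2}$.  Since $k \in {\mathcal T}^{-1}$, the same bound holds for
$\Phi(k) = \Phi(a) y^{-1/2}$ and for its inverse $\Phi(k^{-1})$.  So
$\Phi(a) \in {\mathcal B}^{-1}$ satisfies \eqref{coarse}.

(3) \ If $q_j = p - p_-$, and $E \subset H_j$ is closed and
${\mathcal B}$-invariant, then $p_- H \oplus E$ is $A$-invariant.  Hence it
is $p_- H$ or $p H$.
\end{proof}

{\bf Remarks.}  1) \ If $\Lat A$ has no atoms then ${\mathcal D} = (0)$, and
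we have already shown that $A$ is a nest algebra.  At the other extreme, if
$A$ is transitive then Proposition \ref{red} says nothing.

2) \ It is essential that $a$ be invertible in $A$ in \eqref{coarse}.  Write
$H$ as a sum of three infinite dimensional spaces, and let $A$ consist of
the block upper triangular operators whose middle diagonal entry is scalar.
Let $w_1, w_3$ be isometries of $H$ into the first and third summands.  Every
$y \geq 0$ equals both $a^* a$ and $b b^*$, where $a = w_1 y^{1/2}$ and
$b = y^{1/2} w_3^*$ are in $A$.  But $\Lat A$ is not totally ordered.

\section{A noncommutative F. and M. Riesz theorem}

In this section $M$ is any von Neumann algebra with separable predual.  Each
bounded functional $\varphi$ on $M$ is uniquely the sum of a normal
functional $\varphi_n$ and a singular functional $\varphi_s$, and
$\Vert \varphi \Vert = \Vert \varphi_n \Vert + \Vert \varphi_s \Vert$.  This
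decomposition is given by a central projection of the bidual, so it respects
positivity and the module actions of $M$ \cite[Section III.2]{Ta}.  A positive
functional $\psi$ is singular if and only if every nonzero projection
dominates a nonzero projection on which $\psi$ vanishes
\cite[Theorem III.3.8]{Ta}.

The next theorem is known for $H^\infty$ \cite{An}, and for maximal
subdiagonal algebras in finite \cite{Ue} and $\sigma$-finite \cite{BL4} von
Neumann algebras.  Those proofs construct peak sets by means of conjugate
functions.  Here no conjugation operator is available, and we use Baire's
theorem instead, much as in the proof of the open mapping theorem.

\begin{theorem} \label{FM}  Let $A$ be weak* closed and coarsely logmodular
in $M$.  If a bounded functional $\varphi$ on $M$ annihilates $A$, then so
do $\varphi_n$ and $\varphi_s$.
\end{theorem}

\begin{proof}  It suffices to show that $\varphi_n(1) = 0$, since this may
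then be applied to $\varphi( \, \cdot \, a)$ for each $a \in A$.  Represent
$M$ normally and faithfully on a separable space $H$ with infinite
multiplicity.  Then $\varphi_n = \langle \, \cdot \, \xi, \eta \rangle$ for
some $\xi, \eta \in H$.  Write $\varphi_s = \sum_{k=0}^3 i^k \psi_k$ with
$\psi_k$ positive and singular, and let $\psi = \sum_k \psi_k$.  By the
Cauchy-Schwarz inequality,
\begin{equation} \label{cs}
|\varphi_s(b a)|^2 \leq \psi(b b^*) \, \psi(a^* a) , \qquad a, b \in M .
\end{equation}
A maximal orthogonal family of nonzero $\psi$-null projections is countable,
and has sum $1$.  Hence there are projections $e_n \nearrow 1$ with
$\psi(e_n) = 0$.

Fix $R > 1$ and $\delta > 0$.  Give
$Y = \{ y \in M : R^{-1} \leq y \leq R \}$ the strong operator topology.
Then $Y$ is completely metrizable, and $y \mapsto y^{-1}$ is continuous on
$Y$.  Let $(\zeta_j)$ be a dense sequence in $H$.  Define $Y_j$ to be the set
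of $y \in Y$ for which there exist $a, b \in A$ with
\begin{align}
a^* a \leq C y , & \qquad \Vert a \xi - \zeta_j \Vert \leq \delta ,
\label{ca} \\
b b^* \leq C y^{-1} , & \qquad \Vert b \zeta_j - \xi \Vert \leq \delta .
\label{cb}
\end{align}
These sets cover $Y$.  Indeed given $y$, take $a$ from \eqref{coarse}, take
$b = a^{-1}$, so that $b b^* = (a^* a)^{-1} \leq C y^{-1}$, and take
$\zeta_j$ sufficiently near $a \xi$.

Each $Y_j$ is closed.  For suppose that $y_n \to y$, where $y_n \in Y_j$ with
corresponding $a_n, b_n$.  These have norm at most $(CR)^{1/2}$, so along a
subsequence they converge weak* to some $a, b \in A$.  The norm of $H$ is
weakly lower semicontinuous, whence
$$\Vert a \zeta \Vert^2 \leq C \langle y \zeta, \zeta \rangle , \qquad
\Vert b^* \zeta \Vert^2 \leq C \langle y^{-1} \zeta, \zeta \rangle ,
\qquad \zeta \in H .$$
The two inequalities involving $\delta$ persist for the same reason.  Thus
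$y \in Y_j$.

By Baire's theorem some $Y_j$ has an interior point $y_0$.  The elements
$$y' = e_n y_0 e_n + R^{-1} e_n^\perp , \qquad
y'' = e_n y_0 e_n + R \, e_n^\perp$$
of $Y$ both converge strongly to $y_0$ as $n \to \infty$.  Fix $n$ so large
that both lie in $Y_j$.  Choose $a \in A$ satisfying \eqref{ca} for $y'$, and
$b \in A$ satisfying \eqref{cb} for $y''$.  Since $\psi$ vanishes on
$e_n M e_n$, we have $\psi(y') = \psi((y'')^{-1}) = \psi(1)/R$.  So
$|\varphi_s(ba)| \leq C \psi(1)/R$, by \eqref{cs}.  Also,
$$\Vert b a \xi - \xi \Vert \leq \Vert b \Vert \, \Vert a \xi - \zeta_j \Vert
+ \Vert b \zeta_j - \xi \Vert \leq ((CR)^{1/2} + 1) \, \delta .$$
As $ba \in A$, we have $\varphi_n(ba) = - \varphi_s(ba)$, and therefore
$$|\varphi_n(1)| \leq C \psi(1)/R + ((CR)^{1/2} + 1) \, \delta \,
\Vert \eta \Vert .$$
Let $\delta \to 0$, and then $R \to \infty$.
\end{proof}

Part (1) below is deduced just as in the subdiagonal case \cite{Ue,BL4}.  Only
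part (2) is needed for Theorem \ref{main}.

\begin{corollary} \label{cpt}  Let $A$ be weak* closed and coarsely
logmodular in $M$.
\begin{itemize}
\item [(1)]  Every norm preserving extension to $M$ of a weak* continuous
functional on $A$ is normal.  Also, $A$ has a unique predual.
\item [(2)]  If $M = B(H)$, then the compact operators in $A$ are weak* dense
in $A$.
\end{itemize}
\end{corollary}

\begin{proof}  Write $A^\circ$ and $A_\circ$ for the annihilators of $A$ in
the dual and in the predual $M_*$ of $M$, and $S$ for the space of singular
functionals.  Theorem \ref{FM} says that
$A^\circ = A_\circ \oplus_1 (A^\circ \cap S)$.

(1) \ A weak* continuous functional $\omega$ on $A$ has some normal
extension.  If $\varphi$ is any bounded extension then the difference of the
two is in $A^\circ$, so that $\varphi_s \in A^\circ$.  Hence $\varphi_n$
extends $\omega$, and
$\Vert \varphi \Vert \geq \Vert \omega \Vert + \Vert \varphi_s \Vert$.  This
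gives the first claim.  Next, the dual of $A$ is the $\ell^1$-sum of
$M_*/A_\circ$ and $S/(A^\circ \cap S)$.  A separable Banach space which is an
$\ell^1$-summand in its bidual is the unique predual of its dual \cite{Pf},
and this gives the second claim.

(2) \ The annihilator of the compact operators ${\mathbb K}$ is $S$, and
$A^\circ + S = A_\circ \oplus_1 S$ is norm closed.  If the annihilators of two
closed subspaces of a Banach space have norm closed sum, then that sum is the
annihilator of the intersection \cite[Theorem 2.16]{Br}.  So a normal
functional which annihilates $A \cap {\mathbb K}$ lies in
$A_\circ \oplus_1 S$, hence in $A_\circ$.  Now use the bipolar theorem.
\end{proof}

\section{The case of nests with atoms}

We return to $M = B(H)$ and to the notation of Proposition \ref{red}.  It
remains to show that ${\mathcal B} = {\mathcal D}$.  First we check that
distinct atoms cannot be linked by an invariant subspace.

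\begin{lemma} \label{split}  Let $H', H''$ be Hilbert spaces, let $q$ be the
projection of $H' \oplus H''$ onto $H'$, and let ${\mathcal C}$ be coarsely
logmodular in $B(H') \oplus B(H'')$.  Then $q F \subset F$ for every closed
${\mathcal C}$-invariant subspace $F$ of $H' \oplus H''$.
\end{lemma}

\begin{proof}  For a closed subspace $G$ put
$\sigma(G) = \Vert (1 - P_G) q P_G \Vert$.  If $k$ is invertible and commutes
with $q$, then
$\sigma(kG) \leq \Vert k \Vert \Vert k^{-1} \Vert \, \sigma(G)$.  Using Lemma
\ref{two} as in Proposition \ref{lat}, we deduce that
$\sigma(F) \leq C^2 \sigma(xF)$ for every invertible $x$ commuting with $q$.
So it is enough to find such an $x$ with $\sigma(xF) \leq \epsilon$, for a
given $\epsilon > 0$.

Apply \eqref{halmos} with $E = H'$.  On $H_0^\perp$ the projections $q$ and
$P_F$ commute, and there we let $x$ be the identity.  Let $r$ be the spectral
projection of $c$ for $[2^{-1/2}, 1]$, so that $s \leq c$ on $rL$ and
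$c \leq s$ on $r^\perp L$.  On $L \oplus L$ put
$x = (r + \epsilon r^\perp) \oplus (\epsilon r + r^\perp)$.  A typical vector
of $x(F \cap H_0)$ is the orthogonal sum of
$$\alpha = (c r \zeta, \epsilon s r \zeta) \qquad \text{and} \qquad
\beta = (\epsilon c r^\perp \zeta, s r^\perp \zeta) ,$$
both of which lie in $xF$.  We have
$$\Vert q(\alpha + \beta) - \alpha \Vert^2
= \epsilon^2 \bigl( \Vert c r^\perp \zeta \Vert^2
+ \Vert s r \zeta \Vert^2 \bigr)
\leq \epsilon^2 \bigl( \Vert s r^\perp \zeta \Vert^2
+ \Vert c r \zeta \Vert^2 \bigr)
\leq \epsilon^2 \Vert \alpha + \beta \Vert^2 .$$
Thus $\sigma(xF) \leq \epsilon$.
\end{proof}

We will also use Lomonosov's lemma \cite{Lo} (see \cite[Chapter 8]{RR}): if a
unital algebra of operators on a Hilbert space has no nontrivial closed
invariant subspace, and $z$ is a nonzero compact operator, then $1$ is an
eigenvalue of $az$ for some $a$ in the algebra.  The passage from there to a
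Riesz idempotent is classical, and Lomonosov's technique is also applied to
the atoms in \cite{JJ}.

\begin{proposition} \label{atoms}  In the setting of Proposition
{\rm \ref{red}}, ${\mathcal B} = {\mathcal D}$.
\end{proposition}

\begin{proof}  Fix an atom $q_i$.  Since ${\mathcal B}$ is weak* closed, it
suffices to show that it contains every rank one operator in $q_i M q_i$.

By Corollary \ref{cpt} (2) there is a compact $z \in A$ with
$q_i z q_i \neq 0$.  The map $\Phi$ takes finite rank operators to trace class
operators, so $\Phi(z) \in {\mathcal B}$ is compact.  By Proposition
\ref{red} (3) and Lomonosov's lemma, there is a $b \in {\mathcal B}$ such that
the compact operator $b \, \Phi(z)$ fixes a nonzero vector of $H_i$.  Let $e$
be its Riesz idempotent for the eigenvalue $1$.  Then $e$ has finite rank, and
$e q_i \neq 0$.  Also $e \in {\mathcal B}$, being a norm limit of polynomials
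in $b \, \Phi(z)$.  Let $J$ be the finite set of indices $j$ for which
$V_j = e H_j$ is nonzero.

For $j \in J$, $V_j$ is a simple module over the finite dimensional algebra
$e {\mathcal B} e$.  Indeed if $0 \neq \zeta \in V_j$ then
${\mathcal B} \zeta$ is dense in $H_j$, so that
$e {\mathcal B} e \zeta = V_j$.  We claim that these modules are pairwise
nonisomorphic.  Suppose that $G \subset V_j \oplus V_l$ is the graph of a
module isomorphism, where $j \neq l$.  Let $F$ be the closed span of
${\mathcal B} G$, which contains $G$.  Since
$e {\mathcal B} G = e {\mathcal B} e G \subset G$, we have $e F = G$.  By
Proposition \ref{red} (2), the restriction of ${\mathcal B}$ to
$H_j \oplus H_l$ is coarsely logmodular in $B(H_j) \oplus B(H_l)$.  So
$q_j F \subset F$ by Lemma \ref{split}, and
$$V_j \oplus (0) = q_j G = e q_j G \subset e F = G .$$
This is impossible for the graph of an injective map, and the claim is proved.

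By the density theorem for semisimple modules, $e {\mathcal B} e$ acts on
$\oplus_{j \in J} \, V_j$ as the whole of
$\oplus_{j \in J} \, {\rm End}(V_j)$.  Take an element which has rank one on
$V_i$ and vanishes on the other $V_j$.  It vanishes on ${\rm Ker}(e)$ too, and
it lies in ${\mathcal D}$, so it equals $\xi \otimes \eta$ for nonzero
$\xi, \eta \in H_i$.  Then ${\mathcal B}$ contains
$b_1 \xi \otimes b_2^* \eta$ for all $b_1, b_2 \in {\mathcal B}$.  Both
${\mathcal B} \xi$ and ${\mathcal B}^* \eta$ are dense in $H_i$, by
Proposition \ref{red} (3), and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main}}]  Clearly (i) implies (ii).
If (ii) holds then $A = {\mathcal T}$, by Propositions \ref{red} and
\ref{atoms}, and this is (iii).

That (iii) implies (i) is known, and we recall the reason.  Davidson's
similarity theorem \cite{Da1} states that an order isomorphism between
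complete nests on a separable space, which preserves the dimensions of
intervals, is implemented by an invertible operator within any prescribed
distance $\epsilon > 0$ of a unitary.  Given a positive invertible $y$, apply
this to the map $N \mapsto y^{1/2} N$ on the subspaces of the nest of $A$, and
let $w$ be the implementing operator.  Then $a = w^{-1} y^{1/2}$ maps each $N$
onto itself, so that $a \in A^{-1}$.  Finally,
$a^* a = y^{1/2} (w w^*)^{-1} y^{1/2} \to y$ as $\epsilon \to 0$.
\end{proof}

The next result contains the finite dimensional classifications of
\cite{Ju,BK}.

\begin{corollary} \label{atomic}  Let $M = \oplus_n \, B(L_n)$ be a finite or
countable direct sum, with each $L_n$ separable.  A weak* closed subalgebra
$A$ of $M$ is coarsely logmodular if and only if it is logmodular, and if and
only if $A = \oplus_n \, A_n$ for nest algebras $A_n \subset B(L_n)$.
\end{corollary}

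\begin{proof}  A direct sum of nest algebras is logmodular, as one sees by
applying \eqref{coarse} in each summand with the same $C > 1$.  Now let $A$ be
coarsely logmodular.  Let ${\mathcal U}$ be the nest algebra of block upper
triangular operators on $H = L_1 \oplus L_2 \oplus \cdots$, and let
$\Psi : {\mathcal U} \to M$ be the homomorphism which takes the block
diagonal.  Then $\widetilde{A} = \Psi^{-1}(A)$ is a weak* closed algebra.

Let $y \in B(H)$ be positive and invertible.  Choose
$t \in {\mathcal U}^{-1}$ with $y/2 \leq t^* t \leq 2y$, and then
$a \in A^{-1}$ such that $k = a \Psi(t)^{-1}$ and $k^{-1}$ have norm at most
$C^{1/2}$.  Since $kt \in {\mathcal U}^{-1}$ and $\Psi(kt) = a$, we have
$kt \in \widetilde{A}^{-1}$.  This element satisfies \eqref{coarse} with
constant $2C$.  By Theorem \ref{main}, $\widetilde{A}$ is a nest algebra.  Its
nest contains that of ${\mathcal U}$, and so $A = \widetilde{A} \cap M$ is the
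direct sum of the nest algebras which it induces on the spaces $L_n$.
\end{proof}

We can now supply the Beurling theorem for logmodular subalgebras of $B(H)$.
The point is that Theorem \ref{main} makes the wandering subspace a
${\mathcal D}$-module.  After that, the argument is the one in
\cite[Section 2]{BL3}.  We write $H^2 = A \cap L^2(M)$, and $\oplus^{col}$ for
the closed span of mutually column orthogonal subspaces.

\begin{corollary} \label{beur}  Let $A$ be weak* closed and coarsely
logmodular in $M = B(H)$, let $K$ be a right invariant subspace of $L^2(M)$,
and let $W = K \ominus [K A_0]_2$ be its wandering subspace.
\begin{itemize}
\item [(1)]  $W$ is a right ${\mathcal D}$-module, and
$W^* W \subset {\mathcal D} \cap L^1(M)$.
\item [(2)]  $K = Z \oplus^{col} (\oplus_i^{col} \, u_i H^2)$, where $Z$ is
right invariant with $Z = [Z A_0]_2$, and the $u_i \in W$ are rank one partial
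isometries with mutually orthogonal ranges and $u_i^* u_i \in {\mathcal D}$.
\end{itemize}
\end{corollary}

\begin{proof}  (1) \ Since $A = {\mathcal T}$ contains ${\mathcal D}$, and
$A_0$ is an ideal of $A$, both $K$ and $[K A_0]_2$ are invariant under the
selfadjoint algebra ${\mathcal D}$.  Hence so is $W$.  If $f, g \in W$ then
$g^* f$ annihilates $A_0$ and $A_0^*$, so it commutes with ${\mathcal N}$.  The
projection $1 - \Phi(1)$ lies in $A_0$, so that $f \perp f(1 - \Phi(1))$, that
is, $f = f \Phi(1)$.  Thus $g^* f \in {\mathcal D}$.

(2) \ The closed right $q_j M q_j$-module $W q_j$ equals $r_j L^2(M) q_j$ for
a projection $r_j$, and the $r_j$ are mutually orthogonal by (1).  For each $j$
fix a unit vector $\xi_j \in H_j$.  Let $(u_i)$ list the operators
$v \otimes \xi_j$, where $j$ varies and $v$ runs through an orthonormal basis
of $r_j H$.  Then $W$ is the closed span of the $u_i {\mathcal D}$.  Since
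$u_i^* u_i \in H^2$ we have $u_i A = u_i H^2$, and this space is closed, being
an isometric image of $u_i^* u_i H^2$.  So
$[W A]_2 = \oplus_i^{col} \, u_i H^2$.

Let $Z = K \ominus [W A]_2$.  If $g \in Z$ and $f \in W$, then $h = g^* f$
annihilates $A$ and $A_0^*$.  Thus $h$ commutes with ${\mathcal N}$, so that
$h^* \in A$ and $\tau(h h^*) = 0$.  Hence $Z^* W = (0)$.  It follows that $Z$
is column orthogonal to $[W A]_2$, and that $Z A \subset Z$.  Finally, a vector
in $Z \ominus [Z A_0]_2$ is orthogonal to $K A_0$, so it lies in
$W \cap Z = (0)$.
\end{proof}

\bigskip

{\bf Closing remark:}  Some restriction on the ambient algebra is needed in
Theorem \ref{main} and Corollary \ref{atomic}, as
$H^\infty \subset L^\infty({\mathbb T})$ shows.  Our arguments used the type I
structure through rank one operators in Theorem \ref{col}, and through compact
operators in Proposition \ref{atoms}.  In the proof that (ii) implies (iii),
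separability was needed only for the category argument of Section 3.  We do not
know whether a transitive logmodular algebra on a nonseparable Hilbert space
must be weak* dense.

\begin{thebibliography}{99}

\bibitem{An} T. Ando, {\em On the predual of $H^\infty$}, Comment. Math.
Special Issue {\bf 1} (1978), 33--40.

\bibitem{Ar} W. B. Arveson, {\em Analyticity in operator algebras}, Amer. J.
Math. {\bf 89} (1967), 578--642.

\bibitem{BK} B. V. R. Bhat and M. Kumar, {\em Lattices of logmodular
algebras}, Publ. Res. Inst. Math. Sci. {\bf 60} (2024), 507--537.

\bibitem{BL1} D. P. Blecher and L. E. Labuschagne, {\em Logmodularity and
isometries of operator algebras}, Trans. Amer. Math. Soc. {\bf 355} (2003),
1621--1646.

\bibitem{BL3} D. P. Blecher and L. E. Labuschagne, {\em A Beurling theorem for
noncommutative $L^p$}, J. Operator Theory {\bf 59} (2008), 29--51.

\bibitem{BL4} D. P. Blecher and L. E. Labuschagne, {\em Ueda's peak set theorem
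for general von Neumann algebras}, Trans. Amer. Math. Soc. {\bf 370} (2018),
8215--8236.

\bibitem{Br} H. Brezis, {\em Functional analysis, Sobolev spaces and partial
differential equations}, Springer, New York, 2011.

\bibitem{Da1} K. R. Davidson, {\em Similarity and compact perturbations of nest
algebras}, J. Reine Angew. Math. {\bf 348} (1984), 72--87.

\bibitem{Da2} K. R. Davidson, {\em Nest algebras}, Pitman Research Notes in
Mathematics 191, Longman, Harlow, 1988.

\bibitem{Ha} P. R. Halmos, {\em Two subspaces}, Trans. Amer. Math. Soc.
{\bf 144} (1969), 381--389.

\bibitem{Ho} K. Hoffman, {\em Analytic functions and logmodular Banach
algebras}, Acta Math. {\bf 108} (1962), 271--317.

\bibitem{JJ} F. Jia and G. Ji, {\em Partial factorization and reflexivity of
operator algebras}, preprint (2026), arXiv:2609.27479.

\bibitem{Ju} K. Juschenko, {\em Description of logmodular subalgebras in
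finite-dimensional $C^*$-algebras}, Indiana Univ. Math. J. {\bf 60} (2011),
1171--1176.

\bibitem{La} D. R. Larson, {\em Nest algebras and similarity transformations},
Ann. of Math. {\bf 121} (1985), 409--427.

\bibitem{Lo} V. I. Lomonosov, {\em Invariant subspaces for the family of
operators which commute with a completely continuous operator}, Funct. Anal.
Appl. {\bf 7} (1973), 213--214.

\bibitem{NW} T. Nakazi and Y. Watatani, {\em Invariant subspace theorems for
subdiagonal algebras}, J. Operator Theory {\bf 37} (1997), 379--395.

\bibitem{PR} V. I. Paulsen and M. Raghupathi, {\em Representations of
logmodular algebras}, Trans. Amer. Math. Soc. {\bf 363} (2011), 2627--2640.

\bibitem{Pf} H. Pfitzner, {\em Separable L-embedded Banach spaces are unique
preduals}, Bull. London Math. Soc. {\bf 39} (2007), 1039--1044.

\bibitem{RR} H. Radjavi and P. Rosenthal, {\em Invariant subspaces}, Springer,
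New York, 1973.

\bibitem{Ta} M. Takesaki, {\em Theory of operator algebras I}, Springer, New
York, 1979.

\bibitem{Ue} Y. Ueda, {\em On peak phenomena for non-commutative $H^\infty$},
Math. Ann. {\bf 343} (2009), 421--429.

\end{thebibliography}

\end{document}
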